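\documentclass[a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\def\al{\alpha}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\varepsilon}
\def\ka{\kappa}
\def\la{\lambda}
\def\si{\sigma}
\def\ph{\varphi}
\def\ps{\psi}
\def\om{\omega}
\def\inv{^{-1}}
\def\x{\times}
\def\p{\partial}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\Emb}{Emb}
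\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\capa}{cap}
\newcommand{\dO}{\dist^{\mc O}}

\begin{document}

\title[Vanishing distance and completeness for outer metrics]{Vanishing distance and completeness for outer metrics on spaces of submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A right-invariant Sobolev metric of order $s$ on the diffeomorphism group of $\R^d$ induces the so-called outer metric on the space of embedded submanifolds. We determine, in every dimension and codimension, the orders for which its geodesic distance separates shapes. In codimension $k \geq 2$ this happens if and only if $s > (k+1)/2$, and for hypersurfaces if and only if $s \geq 1$. For all other orders the distance vanishes on each connected component. Parametrized submanifolds are separated if and only if $s > \min(k/2+1, d/2)$. The lower bounds follow from a new estimate, by which the square root of the Riesz capacity of a transported set is a Lipschitz function on the diffeomorphism group. For $s > d/2+1$ we prove the conjecture of Bruveris that the metric completion is the space of Sobolev embeddings, and we settle his companion conjecture on traces.
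\end{abstract}

\maketitle

\section{Introduction}

In computational anatomy two shapes are compared by deforming the space around them until one is carried to the other \cite{BMTY, Younes}. The least cost of such a deformation is the geodesic distance of a Riemannian metric on the space of submanifolds. This space is infinite-dimensional, so it is not clear that different shapes have positive distance, nor what the limits of Cauchy sequences are. This paper is about these two questions.

Let $M$ be a compact manifold without boundary of dimension $m$, where $1 \leq m < d$, and let $k = d-m$. We write $\Emb(M,\R^d)$ for the space of smooth embeddings and $B_e(M,\R^d) = \Emb(M,\R^d)/\Diff(M)$ for the space of their images. A right-invariant Sobolev metric $G^{\mc D}$ of order $s \geq 0$ on $\Diff_c(\R^d)$ induces the \emph{outer metric}
\[
G^{\mc O}_q(u,u) = \inf_{X \circ q = u} G^{\mc D}_{\Id}(X,X)
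\]
on $\Emb(M,\R^d)$, which descends to $B_e(M,\R^d)$. The geodesic distance on either space is denoted by $\dO$, and that on the group by $\dist^{\mc D}$. We call a distance \emph{nondegenerate} if it is positive for all pairs of distinct points. In view of the trace theorem the order of $G^{\mc O}$ is
\[
s' = s - k/2\,.
\]
The geodesic equation and the curvature of outer metrics were computed in \cite{MM07, MMM}.

Michor and Mumford \cite{MM05} discovered that the geodesic distance of the $L^2$-metric vanishes, both on shape spaces and on diffeomorphism groups. For diffeomorphism groups the dividing line was then found in \cite{BBHM, BHP, JM1, JM2}. In particular, Jerrard and Maor \cite{JM1} proved that for $d \geq 2$ the distance $\dist^{\mc D}$ vanishes if and only if $s < 1$. For the intrinsically defined, or inner, Sobolev metrics on immersed closed curves the critical order is $1/2$ \cite{BHM}. The corresponding problem for the Hofer norm on orbits of submanifolds was studied by Chekanov \cite{Chekanov} and Usher \cite{Usher}. For outer metrics, \cite{JM1} implies vanishing when $s<1$, and the Sobolev embedding theorem gives nondegeneracy when $s > d/2$. The argument of \cite[Thm.~5.7]{MM05} can be applied to the region enclosed by a hypersurface when $s \geq 1$. Beyond this, the range $1 \leq s \leq d/2$ has to our knowledge been open.

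Completeness is known for the Sobolev diffeomorphism groups \cite{BV}, for inner metrics on curves and surfaces \cite{Bruveris15, BMW} and for a nonlocal metric on embedded curves \cite{DRS}. For outer metrics of order $s>d/2+1$, Bruveris \cite{Bruveris17} showed that $\dO$ induces the $H^{s'}$-topology. He conjectured \cite[Conj.~5.23]{Bruveris17} that the metric completion is
\[
\mc E^{s'}(M,\R^d) = \{ q \in H^{s'}(M,\R^d) \,:\, q \text{ is a $C^1$-embedding} \}\,,
\]
and \cite[Conj.~5.24]{Bruveris17} that for $s>d/2$ the trace and extension theorems hold along such embeddings, with continuous dependence on the embedding.

\subsection*{Contributions}
Our main result decides for all $s$, $m$ and $d$, including the critical orders, whether the distance is nondegenerate. Let $\Diff_0(M)$ be the identity component of $\Diff(M)$.

\begin{theoremA}
Let $s \geq 0$ and $s' = s - k/2$.
\begin{enumerate}
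\item If $s' > 1/2$, or if $s' = 1/2$ and $k=1$, then $\dO$ is nondegenerate on $B_e(M,\R^d)$. In all other cases it vanishes identically on each connected component of $\Emb(M,\R^d)$ and of $B_e(M,\R^d)$.
\item If $s' > \min(1,m/2)$, then $\dO$ is nondegenerate on $\Emb(M,\R^d)$. In all other cases $\dO(q, q \circ \ps) = 0$ for all $q \in \Emb(M,\R^d)$ and $\ps \in \Diff_0(M)$.
\end{enumerate}
\end{theoremA}

For example, isotopic knots in $\R^3$ have distance zero exactly when $s \leq 3/2$, although the distance on the group is nondegenerate for $s \geq 1$. For surfaces in $\R^3$ and $1 \leq s \leq 3/2$ the distance separates shapes, but reparametrizations in $\Diff_0(M)$ cost nothing.

The obstacle to a lower bound is that a short path may pass through heavily wrinkled submanifolds, along which the constant in the trace theorem is not controlled. We therefore use a quantity that can be controlled for arbitrary compact sets. Let $\capa(E)$ be the capacity of $E$ with respect to the Riesz kernel $|x|^{-(d+2-2s)}$, which is the capacity associated with the space $\dot H^{s-1}(\R^d)$.

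\begin{theoremB}
Let $1 < s < d/2+1$. There is a constant $C$, depending only on $G^{\mc D}$, such that
\[
\left| \capa(\ph(E))^{1/2} - \capa(E)^{1/2} \right| \leq C \dist^{\mc D}(\Id,\ph)
\]
for all compact sets $E \subset \R^d$ and all $\ph \in \Diff_c(\R^d)$.
\end{theoremB}

This explains the thresholds. A piece of an $m$-plane has positive capacity if $s'>1$, and a piece of an $(m+1)$-plane if $s' > 1/2$. A local version of Theorem~B, applied to a piece of the submanifold, therefore detects parametrizations when $s'>1$. To reach $s'>1/2$ we apply it to the complement of a ball and gain one dimension by a linking argument. The proof of Theorem~B uses a maximal function inequality in the way that is familiar from the theory of flows of Sobolev vector fields \cite{CDL}; see in particular the estimate for Green functions in \cite[Prop.~2.18]{BS}. The new step is to integrate it against the equilibrium measure of the moving set.

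For the vanishing results we borrow from \cite{JM1} the plan of cutting a diffeomorphism into pieces supported in thin tubes and squeezing the tubes. At the critical orders the cost of direct squeezing does not tend to zero. We instead tilt the tubes slightly into a normal direction and flatten them with a strong shear, which can be made arbitrarily cheap.

The last theorem answers both conjectures of \cite{Bruveris17}. The set $\mc E^{s'}(M,\R^d)$ always carries the $H^{s'}$-topology.

\begin{theoremC}
Let $s > d/2$ and $s' = s-k/2$.
\begin{enumerate}
\item The formula $(q,f) \mapsto f \circ q$ defines a continuous map
\[
\Tr : \mc E^{s'}(M,\R^d) \x H^s(\R^d) \to H^{s'}(M)
\]
if and only if $s > d/2+1$. In this case every point of $\mc E^{s'}(M,\R^d)$ has a neighborhood $\mc U$ with a continuous map $\Ex : \mc U \x H^{s'}(M) \to H^s(\R^d)$, linear in the second argument, such that $\Tr_q \Ex_q = \Id$ for $q \in \mc U$.
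\item If $s>d/2+1$, the metric completion of $(\Emb(M,\R^d),\dO)$ is $\mc E^{s'}(M,\R^d)$.
\item If moreover $G^{\mc D}$ is smooth on the Sobolev diffeomorphism group $\mc D^s(\R^d)$, then $G^{\mc O}$ is a smooth, strong, geodesically complete Riemannian metric on $\mc E^{s'}(M,\R^d)$, and any two points of a connected component are joined by a minimizing geodesic.
\end{enumerate}
\end{theoremC}

The assumption in (3) holds for the standard $H^s$-inner product \cite{BEK}. We do not identify the completion for $s \leq d/2+1$. In the range where only shapes are separated, we do not decide which reparametrizations outside $\Diff_0(M)$ have cost zero.

\subsection*{Structure}
Section~\ref{sec:sobolev} contains the facts about Sobolev spaces that we need, and Section~\ref{sec:outer} expresses $\dO$ in terms of the diffeomorphism group. Theorem~B and the lower bounds are proved in Section~\ref{sec:capacity}. Short paths are constructed in Section~\ref{sec:short} and used in Section~\ref{sec:vanishing} to finish the proof of Theorem~A. Section~\ref{sec:completion}, which is independent of Sections~\ref{sec:capacity}--\ref{sec:vanishing}, contains the proof of Theorem~C.

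\section{Estimates in Sobolev spaces}
\label{sec:sobolev}

For $s \geq 0$ we use the norms
\[
\| f \|_{H^s}^2 = \int_{\R^d} (1+|\xi|^2)^s |\hat f(\xi)|^2 \ud \xi\,,\qquad
\| f \|_{\dot H^s}^2 = \int_{\R^d} |\xi|^{2s} |\hat f(\xi)|^2 \ud \xi\,,
\]
with the unitary Fourier transform. The definition and H\"older's inequality give
\begin{align}
\| f(\cdot/\la) \|_{H^s} &\leq \la^{d/2-s} \| f \|_{H^s} && (0 < \la \leq 1)\,, \label{eq:scale}\\
\| f \otimes g \|_{H^s} &\leq \| f \|_{H^s} \| g \|_{H^s}\,, \label{eq:tensor}\\
\| f \|_{H^s} &\leq \| f \|_{L^2}^{1-s/j} \| f \|_{H^j}^{s/j} && (j > s)\,. \label{eq:interp}
\end{align}
Multiplication by a test function is bounded on $H^s$, and so is a smooth change of coordinates on functions supported in a fixed compact set \cite[Sect.~4.2, 4.3]{Triebel}. We write $B_r(p)$ for open Euclidean balls and $B_r = B_r(0)$.

The first lemma supplies the usual cheap cut-off functions, up to and including the critical order.

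\begin{lemma}
\label{lem:cutoff}
Let $P$ be a homogeneous polynomial on $\R^\ell$ of degree $j \in \{0,1\}$, possibly vector-valued, and let $0 \leq s \leq \ell/2+j$. For each $\ep>0$ there is a smooth function $\om$ with compact support in $B_\ep$, such that $\om = P$ near $0$, $|\om| \leq |P|$ and $\| \om \|_{H^s} < \ep$.
\end{lemma}

\begin{proof}
Let $\chi \in C_c^\infty(B_\ep,[0,1])$ equal $1$ near $0$. By \eqref{eq:scale} the functions $\chi(2^i x)P(x) = 2^{-ij}(\chi P)(2^i x)$, $i \in \mathbb N$, are bounded in $H^s$. They tend to $0$ in $L^2$, hence weakly in $H^s$. By Mazur's lemma some finite convex combination has norm less than $\ep$.
\end{proof}

\subsection{Maximal functions and Riesz energies}
The centered Hardy--Littlewood maximal operator $\mc M$ is bounded on $L^2$. For $u \in C_c^\infty(\R^d,\R^d)$ and all $x,y \in \R^d$ one has
\begin{equation}
\label{eq:hajlasz}
|u(x) - u(y)| \leq C_d\, |x-y| \big( \mc M|Du|(x) + \mc M|Du|(y) \big)\,;
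\end{equation}
see \cite{Hajlasz}. For a finite positive measure $\nu$ on $\R^d$ and $0<\al<d$ let
\[
U^\nu(x) = \int |x-y|^{-\al} \ud \nu(y)\,,\qquad I_\al(\nu) = \int U^\nu \ud \nu
\]
be its potential and its energy.

\begin{lemma}
\label{lem:maximal}
Let $0 < \si < d/2$ and $\al = d-2\si$. For all $v \in C_c^\infty(\R^d)$ and all finite positive measures $\nu$,
\[
\int |v| \ud \nu \leq \int \mc M v \ud \nu \leq C_{d,\si} \| v \|_{\dot H^\si} I_\al(\nu)^{1/2}\,.
\]
\end{lemma}

\begin{proof}
The first inequality holds because $v$ is continuous. Let $K(x) = |x|^{\si-d}$ and $w = (-\Delta)^{\si/2}v$. Then $v = c_1 K \ast w$ and $K \ast K = c_2 |x|^{-\al}$ \cite[Sect.~V.1]{Stein}. Averaging over balls and using Fubini's theorem we get $\mc M v \leq c_1 K \ast \mc M w$ at every point. Hence
\[
\int \mc M v \ud\nu \leq c_1 \| \mc M w \|_{L^2} \| K \ast \nu \|_{L^2} \leq C \| w \|_{L^2} I_\al(\nu)^{1/2}\,. \qedhere
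\]
\end{proof}

The remaining two lemmas are known results and are used only in Section~\ref{sec:completion}. For $s>d/2+1$ let
\[
\mc D^s(\R^d) = \{ \ph \in \Id + H^s(\R^d,\R^d) \,:\, \det D\ph > 0 \}\,.
\]
We denote by $\Fl_t(u)$ the flow at time $t$ of a time-dependent vector field $u$.

\begin{lemma}[\cite{IKT}, {\cite[Sect.~2, Thm.~4.4]{BV}}]
\label{lem:Ds}
Let $s>d/2+1$. The set $\mc D^s(\R^d)$ is open in $\Id + H^s$ and is a topological group of $C^1$-diffeomorphisms. Composition $H^s \x \mc D^s \to H^s$ is continuous. For $u \in L^1([0,1],H^s)$ the flow $t \mapsto \Fl_t(u)$ is an absolutely continuous curve in $\mc D^s(\R^d)$ with derivative $u(t) \circ \Fl_t(u)$.
\end{lemma}

\begin{lemma}[{\cite[Thm.~4.10]{GS}}, {\cite[Lemma~4.1]{Bruveris17}}]
\label{lem:trace}
Let $s>d/2$ and $q \in \Emb(M,\R^d)$. The operator $\Tr_q : H^s(\R^d) \to H^{s'}(M)$, $f \mapsto f \circ q$, is bounded. It has a bounded linear right inverse $\Ex_q$, which maps $C^\infty(M)$ into $C_c^\infty(\R^d)$.
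\end{lemma}

\section{The geodesic distance of outer metrics}
\label{sec:outer}

That $G^{\mc D}$ has order $s$ means that the norm $\| X \|_A = G^{\mc D}_{\Id}(X,X)^{1/2}$ on $C_c^\infty(\R^d,\R^d)$ is equivalent to the $H^s$-norm. The speed of a path $q(t)$ in $\Emb(M,\R^d)$ is the infimum of $\| X \|_A$ over all $X \in C_c^\infty(\R^d,\R^d)$ with $X \circ q(t) = \p_t q(t)$. For its speed in $B_e(M,\R^d)$ we only require that $X \circ q(t) - \p_t q(t)$ be tangent to the submanifold. In both cases $\dO$ is the infimum of the lengths of smooth paths, and it is infinite between different components.

\begin{definition}
For an open set $U \subseteq \R^d$ let $\mc G(U)$ be the group of all diffeomorphisms $\Fl_1(u)$ with $u \in C_c^\infty([0,1] \x U,\R^d)$. For $\ph \in \mc G(U)$ let
\[
|\ph|_U = \inf \left\{ \int_0^1 \| u(t) \|_A \ud t \,:\, u \in C_c^\infty([0,1] \x U,\R^d),\ \Fl_1(u) = \ph \right\}.
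\]
We abbreviate $|\ph| = |\ph|_{\R^d} = \dist^{\mc D}(\Id,\ph)$.
\end{definition}

Reversing and concatenating flows shows that $|\ph\inv|_U = |\ph|_U$ and $|\ph \circ \ps|_U \leq |\ph|_U + |\ps|_U$. In particular, for $\ph,\ga \in \mc G(U)$,
\begin{equation}
\label{eq:conj}
|\ph|_U \leq 2|\ga|_U + |\ga \circ \ph \circ \ga\inv|_U\,.
\end{equation}
Note also that conjugation by $\ga$ maps $\mc G(W)$ to $\mc G(\ga(W))$.

For metrics of high order the first formula below is \cite[Prop.~5.18]{Bruveris17}. We need it for all orders.

\begin{lemma}
\label{lem:lift}
Let $s \geq 0$. For $q_0,q_1 \in \Emb(M,\R^d)$ and $N_0,N_1 \in B_e(M,\R^d)$,
\[
\dO(q_0,q_1) = \inf_{\ph \circ q_0 = q_1} |\ph|\,,\qquad
\dO(N_0,N_1) = \inf_{\ph(N_0) = N_1} |\ph|\,,
\]
where $\ph$ ranges over $\mc G(\R^d)$.
\end{lemma}

\begin{proof}
The flow of $u$ moves $q_0$ with speed at most $\| u(t) \|_A$, which gives the inequality $\leq$. Conversely, let $q(t)$ be a smooth path from $q_0$ to $q_1$ of length $L$. By the isotopy extension theorem $q(t) = \ps(t) \circ q_0$, where $\ps$ is the flow of some $w \in C_c^\infty([0,1] \x \R^d,\R^d)$. Let $\mc V$ be the space of smooth, compactly supported vector fields vanishing on $q_0(M)$. The speed of the path is $\inf_{Y \in \mc V} n_Y(t)$, where
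\[
n_Y(t) = \| w(t) + \ps(t)_\ast Y \|_A
\]
is continuous in $t$. Since $C([0,1])$ is separable, the infimum can be taken over a sequence $Y_1,Y_2,\dots$ that does not depend on $t$. Given $\ep>0$, monotone convergence yields $J$ with $\int_0^1 \min_{j \leq J} n_{Y_j} \ud t < L+\ep$. Choose a smooth partition of unity $\theta_1,\dots,\theta_J$ on $[0,1]$ subordinate to the open sets $\{ n_{Y_j} < \min_{i \leq J} n_{Y_i} + \ep \}$, and set
\[
Y(t) = \sum_j \theta_j(t) Y_j\,,\qquad u(t) = w(t) + \ps(t)_\ast Y(t)\,.
\]
By convexity $\int_0^1 \| u(t) \|_A \ud t < L+2\ep$, and $\Fl_1(u) = \ps(1) \circ \Fl_1(Y)$ carries $q_0$ to $q_1$. The same argument, with $\mc V$ the space of vector fields tangent to $N_0$, proves the second formula.
\end{proof}

Passing to an equivalent norm changes all distances by a bounded factor. In Sections~\ref{sec:capacity}--\ref{sec:vanishing} we therefore take $\| \cdot \|_A = \| \cdot \|_{H^s}$. The distances are then nondecreasing in $s$.

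\section{Capacity and lower bounds for the distance}
\label{sec:capacity}

In this section, unless stated otherwise,
\[
1 \leq s < d/2+1\,,\qquad \al = d+2-2s = m+2-2s' \in (0,d]\,.
\]
We localize the capacity by means of a weight.

\begin{definition}
Let $\rho \in C_c^\infty(\R^d,[0,1])$ and let $E \subset \R^d$ be compact. For $s>1$ define
\[
\capa_\rho(E) = \sup_\nu \left( 2 \int \rho \ud\nu - I_\al(\nu) \right),
\]
the supremum being over all finite positive measures on $E$, including $\nu=0$. For $s=1$ define $\capa_\rho(E) = \int_E \rho^2 \ud x$.
\end{definition}

If $\rho=0$ on $E$, then $\capa_\rho(E)=0$. If $s>1$ and $\rho = 1$ on $E$, then $\capa_\rho(E)$ is the reciprocal of the least energy of a probability measure on $E$, that is, the Riesz capacity $\capa(E)$.

\begin{proposition}
\label{prop:capacity}
There is a constant $C = C(d,s,\rho)$ such that
\[
\left| \capa_\rho(\ph(E))^{1/2} - \capa_\rho(E)^{1/2} \right| \leq C |\ph|
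\]
for all compact $E$ and all $\ph \in \mc G(\R^d)$. If $s<d/2$, one constant serves for all the weights $\rho((\cdot - p)/h)$ with $p \in \R^d$ and $h>0$.
\end{proposition}

\begin{proof}
Let $\ph_t$ be the flow of $u \in C_c^\infty([0,1] \x \R^d,\R^d)$ and $f(t) = \capa_\rho(\ph_t(E))$. We claim that $f$ is Lipschitz and that almost everywhere
\begin{equation}
\label{eq:derivative}
|f'(t)| \leq C_{d,s} \big( \| \nabla\rho \cdot u(t) \|_{\dot H^{s-1}} + \| u(t) \|_{\dot H^s} \big) f(t)^{1/2}\,.
\end{equation}
For $s=1$ this follows from the Cauchy--Schwarz inequality and
\[
f'(t) = \int_{\ph_t(E)} \rho\, \big( 2\nabla\rho \cdot u + \rho \operatorname{div} u \big) \ud x\,.
\]

Let $s>1$. The sets $\ph_t(E)$ lie in a fixed ball, of diameter $D$ say. A measure of mass $|\nu|$ on this ball satisfies $I_\al(\nu) \geq D^{-\al}|\nu|^2$. As the energy is weak-$\ast$ lower semicontinuous, the supremum defining $f(t)$ is attained by some $\nu_t$. Comparing $\nu_t$ with $(1+\ep b)\nu_t$ for bounded Borel functions $b$ and small $|\ep|$, we find
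\begin{equation}
\label{eq:equilibrium}
U^{\nu_t} = \rho \leq 1 \quad \nu_t\text{-a.e.}\,,\qquad
f(t) = I_\al(\nu_t) = \int \rho \ud \nu_t\,.
\end{equation}
In particular $I_\al(\nu_t) \leq |\nu_t| \leq D^\al$.

Let $F_t(\tau)$ be the value of $2\int\rho\ud\nu - I_\al(\nu)$ at $\nu = (\ph_\tau \circ \ph_t\inv)_\ast \nu_t$. Then $f(\tau) \geq F_t(\tau)$, with equality at $\tau = t$. The maps $\ph_\tau \circ \ph_t\inv$ are uniformly bi-Lipschitz and $u$ is uniformly Lipschitz. Hence we can differentiate under the integral sign, and $|F_t'(\tau)|$ is bounded by a multiple of $|\nu_t| + I_\al(\nu_t)$, uniformly in $t$ and $\tau$. It follows that $f$ is Lipschitz and that $f'(t) = F_t'(t)$ at each $t \in (0,1)$ where $f$ is differentiable. Writing $\nu = \nu_t$ and $u = u(t)$, this reads
\[
f'(t) = 2\int \nabla\rho \cdot u \ud\nu + \al \iint \frac{(x-y) \cdot (u(x)-u(y))}{|x-y|^{\al+2}} \ud\nu(x) \ud\nu(y)\,.
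\]
By \eqref{eq:hajlasz}, symmetry and \eqref{eq:equilibrium}, the absolute value of the double integral is at most
\[
2C_d \int \mc M|Du| \; U^\nu \ud\nu \leq 2C_d \int \mc M|Du| \ud\nu\,.
\]
We apply Lemma~\ref{lem:maximal} with $\si = s-1$ to $\nabla\rho \cdot u$ and to the entries of $Du$. Since $I_\al(\nu) = f(t)$, this proves \eqref{eq:derivative}.

The bracket in \eqref{eq:derivative} is at most $C(\rho) \| u(t) \|_{H^s}$. Integrating the derivative of $(f+\ep)^{1/2}$, letting $\ep \to 0$ and taking the infimum over $u$ gives the first assertion.

If $s<d/2$, multiplication by a test function is bounded from $\dot H^s$ to $H^s$. Indeed, the part of $u$ with frequencies $|\xi| > 1$ is bounded in $H^s$ by $C\| u \|_{\dot H^s}$, and the remaining part is bounded in every $C^j$-norm by the Cauchy--Schwarz inequality. Thus $\| \nabla\rho \cdot u \|_{\dot H^{s-1}} \leq C(\rho) \| u \|_{\dot H^s}$. The best constant in this inequality does not change when $\rho$ is translated or dilated.
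\end{proof}

\begin{proof}[Proof of Theorem~B]
Given $u$ and $E$, choose $\rho$ equal to $1$ on a neighborhood of a ball containing $E$ and the supports of all $u(t)$. Then $f(t) = \capa(\ph_t(E))$ and $\nabla\rho \cdot u = 0$, and we integrate \eqref{eq:derivative} as before.
\end{proof}

\begin{lemma}
\label{lem:cube}
Let $n$ be an integer with $\al < n \leq d$ or $\al = n = d$. Let $E' \subseteq E$ be compact sets with $\rho = 1$ on $E'$, and let $\pi : E' \to \R^n$ be an $L$-Lipschitz map whose image contains a cube of side $h$. Then $\capa_\rho(E) \geq c\,(h/L)^\al$ with $c = c(n,\al) > 0$.
\end{lemma}

\begin{proof}
If $\al = n = d$, then $s=1$ and $E'$ has volume at least $(h/L)^d$. If $\al<n$, push the normalized Lebesgue measure of the cube forward by a Borel section of $\pi$. The resulting probability measure $\nu$ on $E'$ satisfies
\[
I_\al(\nu) \leq L^\al \iint |\pi(x)-\pi(y)|^{-\al} \ud\nu(x)\ud\nu(y) = C_{n,\al}\, (L/h)^\al\,.
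\]
Testing with $\nu/I_\al(\nu)$ gives $\capa_\rho(E) \geq 1/I_\al(\nu)$.
\end{proof}

We can now bound from below the cost of moving a submanifold out of a ball.

\begin{proposition}
\label{prop:shape_positive}
Assume $s' > 1/2$ or $s=k=1$. Let $N \in B_e(M,\R^d)$ and $p \in N$. For each sufficiently small $h>0$ there is $c(h)>0$ such that
\[
\dO(N',N) \geq c(h) \quad\text{for all } N' \in B_e(M,\R^d) \text{ with } N' \cap B_h(p) = \emptyset\,.
\]
If $s<d/2$, we can take $c(h) = c\, h^{d/2+1-s}$ with $c>0$ independent of $h$.
\end{proposition}

\begin{proof}
The assumption says that $\al<m+1$ or $\al = m+1 = d$. Let $\ka(y,z)$, with $(y,z) \in \R^m \x \R^k$, be a local parametrization of $\R^d$ with $\ka(0) = p$, in which $N$ is given by $z=0$. There is $a>0$ such that for all small $h$ the set
\[
Z = \ka \big( \{ |y|_\infty \leq ah,\ |z| \leq 2ah \} \big)
\]
lies in $B_{h/2}(p)$. The map $\pi(\ka(y,z)) = (y,|z|) \in \R^{m+1}$ is Lipschitz on $Z$, uniformly in $h$. Fix $\rho_0 \in C_c^\infty(B_1,[0,1])$ equal to $1$ on $B_{1/2}$, and let $\rho = \rho_0((\cdot-p)/h)$ and $B = B_h(p)$.

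Suppose that $\ph \in \mc G(\R^d)$ maps $N'$ to $N$. Let $K$ be a closed ball containing $B$ and the support of $\ph$, and let $E = K \setminus B$. Then $\capa_\rho(E) = 0$ and $\ph(E) = K \setminus \ph(B)$.

We claim that each of the spheres
\[
S_{y,r} = \ka\big( \{y\} \x \{ |z| = r \} \big)\,,\qquad |y|_\infty \leq ah\,,\quad ah \leq r \leq 2ah\,,
\]
meets $\ph(E)$. Otherwise $S_{y,r}$ lies in the open set $\ph(B)$, which is contractible and disjoint from $N$, so it bounds a singular disc that misses $N$. It also bounds the disc $\ka(\{y\} \x \{|z| \leq r\})$, which meets $N$ in one point, transversally. Together the discs form a map $S^k \to \R^d$ whose mod~$2$ intersection number with the closed manifold $N$ is $1$. This is impossible, because the map is homotopic to a constant outside $N$.

Thus $\pi(\ph(E) \cap Z)$ contains a cube of side $ah$, and $\capa_\rho(\ph(E)) \geq c\,h^\al$ by Lemma~\ref{lem:cube}. Proposition~\ref{prop:capacity} and Lemma~\ref{lem:lift} give both assertions, since $\al/2 = d/2+1-s$.
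\end{proof}

\begin{corollary}
\label{cor:positive}
Let $s \geq 0$ be arbitrary. The distance $\dO$ is nondegenerate on $B_e(M,\R^d)$ if $s'>1/2$ or $s=k=1$. It is nondegenerate on $\Emb(M,\R^d)$ if $s' > \min(1,m/2)$.
\end{corollary}

\begin{proof}
If $s'>m/2$, that is $s>d/2$, then $\| \ph - \Id \|_\infty \leq C|\ph|$ and both statements follow from Lemma~\ref{lem:lift}. Let $s \leq d/2$. Of two distinct submanifolds, one contains a point that is not in the other, so the first statement follows from Proposition~\ref{prop:shape_positive}.

For the second we may assume $s'>1$, that is $\al<m$. If $q_0 \neq q_1$, there is a closed $m$-dimensional disc $D \subset M$ with $q_0(D) \cap q_1(D) = \emptyset$. Choose $\rho$ equal to $0$ on $q_0(D)$ and to $1$ on $q_1(D)$. Then $\capa_\rho(q_0(D)) = 0$, while $\capa_\rho(q_1(D)) > 0$ by Lemma~\ref{lem:cube}. Proposition~\ref{prop:capacity} now bounds $|\ph|$ from below for all $\ph$ with $\ph \circ q_0 = q_1$.
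\end{proof}

\section{Short paths of diffeomorphisms}
\label{sec:short}

We look for open sets $W$ on which all elements of $\mc G(W)$ are cheap, however complicated they are. We treat balls, then neighborhoods of segments, then neighborhoods of families of tubes. The first step is a rescaling argument of the kind used by Bauer and Maor \cite{BM} to bound diameters.

\begin{lemma}
\label{lem:ball}
Let $0 \leq s < d/2+1$. There is a constant $C$ such that
\[
|\ph|_{B_{2r}(p)} \leq C r^{d/2+1-s}
\]
for all $p \in \R^d$, $0<r \leq 1$ and $\ph \in \mc G(B_r(p))$.
\end{lemma}

\begin{proof}
Let $p=0$ and fix $V \in C_c^\infty(B_2,\R^d)$ with $V(x) = -x$ on $B_1$. Let $\ga$ be the flow at time $T$ of $u(t,x) = r_t V(x/r_t)$, where $r_t = re^{-t}$. Then $\ga(x) = \la x$ on $B_r$ with $\la = e^{-T}$, and by \eqref{eq:scale}
\[
|\ga|_{B_{2r}} \leq \| V \|_{H^s} \int_0^\infty r_t^{d/2+1-s} \ud t = C r^{d/2+1-s}\,.
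\]
We have $\ga \circ \ph \circ \ga\inv = \la\,\ph(\cdot/\la)$, and by \eqref{eq:scale} the cost of this diffeomorphism is at most $\la^{d/2+1-s}|\ph|_{B_r}$. Apply \eqref{eq:conj} and let $T \to \infty$.
\end{proof}

A submanifold can be moved out of $B_h(p)$ by an element of $\mc G(B_{2h}(p))$, by inflating a small ball in its complement. So the exponent in Proposition~\ref{prop:shape_positive} is optimal.

\begin{lemma}
\label{lem:segment}
Let $0 \leq s \leq d/2$, let $S \subset \R^d$ be a compact line segment, $U$ an open neighborhood of $S$ and $\ep>0$. There is an open set $W$ with $S \subset W \subseteq U$, such that $|\ph|_U < \ep$ for all $\ph \in \mc G(W)$.
\end{lemma}

\begin{proof}
Let $S = [a,b]$ and $e = (b-a)/|b-a|$. Let $r \leq 1$ be so small that the $2r$-neighborhood of $S$ lies in $U$. Lemma~\ref{lem:cutoff} gives $\om \in C_c^\infty(B_r)$ with $\om(0) = 1$ and $\| \om \|_{H^s} < r$. Let $\ga$ be the time-one flow of
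\[
u(t,x) = \om\big(x - a - t(b-a)\big)\,(b-a)\,.
\]
Then $|\ga|_U \leq r|b-a|$. The flow preserves the line through $S$ and the order of its points. It carries $a$ to $b$ and fixes $b+re$. Therefore $\ga(S) \subset B_r(b)$. Let $W = \ga\inv(B_r(b))$. For $\ph \in \mc G(W)$, inequality \eqref{eq:conj} and Lemma~\ref{lem:ball} give $|\ph|_U \leq 2r|b-a| + Cr^{d/2+1-s}$, which is less than $\ep$ for small $r$.
\end{proof}

\subsection{Families of tubes}
For the rest of the section let $U = (-3,3)^d$. Let $2 \leq n < d$ and $\ell = d-n$. We write points of $\R^d$ as $(x,y,z) \in \R \x \R^{n-1} \x \R^\ell$, put $w = (y,z)$, and regard $\R^{n-1}$ as the subspace $z=0$ of $\R^{d-1}$. For $0<\de \leq 1/2$ and $c \in \R^{n-1}$ let
\[
\Lambda = \de(c + \Z^{n-1}) \cap [-2,2]^{n-1}\,,\qquad
\Sigma = [-\tfrac13,\tfrac13]^{n-1} \x \{0\} \subset \R^{d-1}\,,
\]
and
\[
K_{\de,c} = \bigcup_{p \in \Lambda}\, [-1,1] \x (p + \de \Sigma) \subset \R^n \x \{0\}\,.
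\]
These tubes occupy a fixed proportion of a cube in $\R^n$, however small $\de$ is. The next lemma is the central step of the construction.

\begin{lemma}
\label{lem:tubes}
Let $2 \leq n < d$, $0 \leq s \leq 1+\ell/2$ and $\ep>0$. For all sufficiently small $\de$ and all $c$, there is an open set $W$ with $K_{\de,c} \subset W \subseteq U$, such that $|\ph|_U < \ep$ for all $\ph \in \mc G(W)$.
\end{lemma}

\begin{proof}
We may assume $s = 1+\ell/2$. Note that $s \leq d/2$. Let $Q_a = (-a,a)^{d-1}$ and fix $\chi \in C_c^\infty((-3,3))$ equal to $1$ on $[-\frac52,\frac52]$. For $V \in C_c^\infty(Q_{1/2},\R^{d-1})$ and $0<r \leq \de$ consider the vector field
\[
V^r(x,w) = \chi(x) \sum_{p \in \Lambda} \Big( 0,\ r\,V\Big(\frac{w-p}{r}\Big) \Big)\,,
\]
which is supported in $U$. There are $O(\de^{1-n})$ summands and their supports are disjoint, so $\| V^r \|_{H^j}^2 \leq C \de^{1-n} r^{d+1-2j}$ for each integer $j \geq 0$. Since $d+1-2s = n-1$, inequality \eqref{eq:interp} gives
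\begin{equation}
\label{eq:periodic}
\| V^r \|_{H^s} \leq C_V\, (r/\de)^{(n-1)/2}\,.
\end{equation}
Let $0<\eta<1/10$. The constants $C$ below do not depend on $\eta$, $\de$ or $c$.

\emph{Step 1. Linear maps that shrink the cross-section.}
Let $e_1,\dots,e_{n-1}$ be the standard basis of $\R^{n-1}$ and $e = (1,0,\dots,0) \in \R^\ell$. For $\la \geq 0$ and $1 \leq i \leq n-1$ define linear maps of $\R^{d-1}$ by
\[
T_i(y,z) = (y,\ z + \eta y_i e)\,,\qquad
S_i(y,z) = (y - \eta\inv z_1 e_i,\ \la z)\,,
\]
and let $L_i = S_iT_i \cdots S_1T_1$. For $\la=0$ we have $S_iT_i(y,0) = (y - y_ie_i, 0)$, so that $L_i(\Sigma) \subseteq \Sigma$ and $L_{n-1}(\Sigma) = \{0\}$. By continuity we can fix $\la = \la(\eta) > 0$ such that
\begin{equation}
\label{eq:sections}
L_i(\Sigma) \subset Q_{2/5} \quad\text{for all } i\,,\qquad L_{n-1}(\Sigma) \subset \eta\, Q_{2/5}\,.
\end{equation}
We say that a diffeomorphism \emph{realizes} a linear map $L$ on a set $Q \subset \R^{d-1}$ if it sends $(x,p+\de w)$ to $(x,p+\de Lw)$ for all $|x| \leq 1$, $p \in \Lambda$ and $w \in Q$.

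\emph{Step 2. Tilting.}
Fix $V_i \in C_c^\infty(Q_{1/2},\R^{d-1})$ with $V_i(y,z) = (0,y_ie)$ on $Q_{9/20}$. The flow of $V_i^\de$ at time $\eta$ realizes $T_i$ on $Q_{2/5}$, and $T_i(Q_{2/5}) \subset Q_{9/20}$. By \eqref{eq:periodic} its cost is at most $C\eta$.

\emph{Step 3. Shearing.}
The map $(x,w) \mapsto (x,S_iw)$ is the composition of the time-one flows of the linear vector fields $(0,-\eta\inv z_1e_i,0)$ and $(0,0,(\log\la) z)$. Each has the form $Pz$ with a linear map $P : \R^\ell \to \R^d$. We replace it by
\[
\chi(x)\chi(y_1)\cdots\chi(y_{n-1})\, \om(z)\,,
\]
where $\om$ is supported in the unit ball of $\R^\ell$ and $\om(z) = Pz$ near $0$. By Lemma~\ref{lem:cutoff} and \eqref{eq:tensor} we can choose $\om$, independently of $\de$, so that this vector field has $H^s$-norm less than $\eta$.

The linear flows fix the subspace $z=0$ pointwise. A point of $[-1,1] \x (p+\de Q_{1/2})$ that follows them in turn therefore stays within distance $C_\eta \de$ of $[-1,1] \x \{p\}$, where $C_\eta$ is independent of $\de$. If $\de$ is small enough, the modified fields agree with the linear ones along all these trajectories. We have then realized $S_i$ on $Q_{1/2}$ at cost at most $2\eta$.

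Performing Steps~2 and~3 for $i=1,\dots,n-1$ and using \eqref{eq:sections}, we obtain $\ga_1 \in \mc G(U)$ with $|\ga_1|_U \leq C\eta$ that realizes $L_{n-1}$ on $\Sigma$. Hence
\[
\ga_1(K_{\de,c}) \subset \bigcup_{p \in \Lambda}\, [-1,1] \x (p + \eta\de\, Q_{2/5})\,.
\]

\emph{Step 4. Collapsing the thin tubes.}
Fix $V \in C_c^\infty(Q_{1/2},\R^{d-1})$ with $V(w) = -w$ on $Q_{2/5}$. Let $r_t = \eta\de e^{-t}$ and let $\ga_2$ be the flow of $V^{r_t}$ at time $T$. It sends $(x,p+r_0w)$ to $(x,p+r_Tw)$ for $|x| \leq 1$ and $w \in Q_{2/5}$. By \eqref{eq:periodic} and because $n \geq 2$, we have for every $T$
\[
|\ga_2|_U \leq C \int_0^\infty (\eta e^{-t})^{(n-1)/2} \ud t \leq C\eta^{1/2}\,.
\]

By Lemma~\ref{lem:segment} the finitely many segments $[-1,1] \x \{p\}$ have pairwise disjoint open neighborhoods $W_p \subseteq U$ such that $|\ph|_U < \eta/\#\Lambda$ for all $\ph \in \mc G(W_p)$. Let $W' = \bigcup_p W_p$. An element of $\mc G(W')$ is a product of one element from each $\mc G(W_p)$, so its cost is less than $\eta$. Choose $T$ so large that $\ga = \ga_2 \circ \ga_1$ maps $K_{\de,c}$ into $W'$, and put $W = \ga\inv(W')$. By \eqref{eq:conj} every $\ph \in \mc G(W)$ satisfies $|\ph|_U \leq C\eta^{1/2}$. This is less than $\ep$ if $\eta$ was chosen small enough.
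\end{proof}

\begin{proposition}
\label{prop:flexible}
Let $1 \leq n < d$ and $0 \leq s \leq (d-n)/2 + \min(1,n/2)$. Let $\ps$ be the time-one flow on $\R^n$ of a vector field $a\,\p_i$, where $1 \leq i \leq n$ and $a \in C_c^\infty([0,1] \x (-1,1)^n)$. For every $\ep>0$ there is $\ph \in \mc G(U)$ with
\[
|\ph|_U < \ep \qquad\text{and}\qquad \ph(\xi,0) = (\ps(\xi),0) \quad\text{for all } \xi \in \R^n\,.
\]
\end{proposition}

\begin{proof}
We may take $i=1$. Consider a time-dependent vector field on $\R^n$ supported in a compact set $K$. After multiplication by a cut-off function of the last $d-n$ variables it becomes a vector field on $\R^d$, tangent to $\R^n \x \{0\}$ and supported in any prescribed neighborhood of $K \x \{0\}$. For $n=1$ the proposition therefore follows from Lemma~\ref{lem:segment}.

Let $n \geq 2$, and let $c_1,\dots,c_J$ be the $J = 2^{n-1}$ points of $\{0,\frac12\}^{n-1}$. Take $\de$ as in Lemma~\ref{lem:tubes} for $\ep/J$. The open sets $\de\big(c_j + \Z^{n-1} + (-\frac13,\frac13)^{n-1}\big)$ cover $\R^{n-1}$. Let $\theta_1,\dots,\theta_J$ be a subordinate partition of unity, let $\ps_t$ be the flow of $a\,\p_x$, and set
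\[
\tau_j(t,y) = \theta_1(y) + \dots + \theta_{j-1}(y) + t\,\theta_j(y)\,,\qquad
\Psi_j(t)(x,y) = \ps_{\tau_j(t,y)}(x,y)\,.
\]
The paths $\Psi_1,\dots,\Psi_J$ fit together to a path from $\Id$ to $\ps$. Since $\ps_t$ does not change $y$, we have $\p_t\Psi_j = v_j \circ \Psi_j$ with
\[
v_j(t,x,y) = \theta_j(y)\, a(\tau_j(t,y),x,y)\, \p_x\,.
\]
Thus $\ps = \Fl_1(v_J) \circ \dots \circ \Fl_1(v_1)$. The field $v_j$ is supported in $K_{\de,c_j}$. We extend it to $\R^d$ with support in the neighborhood given by Lemma~\ref{lem:tubes}, and let $\ph_j$ be the time-one flow of the extension. Then $|\ph_j|_U < \ep/J$, and $\ph = \ph_J \circ \dots \circ \ph_1$ has the required properties.
\end{proof}

\section{Vanishing distance on spaces of submanifolds}
\label{sec:vanishing}

\subsection{Adapted charts}
\label{ss:charts}
We call an open embedding $\ka : (-4,4)^d \to \R^d$ \emph{adapted} to $q \in \Emb(M,\R^d)$ if $\ka\inv(q(M)) = (-4,4)^m \x \{0\}$. For $\ph \in \mc G(U)$, with $U = (-3,3)^d$ as before, we extend $\ka \circ \ph \circ \ka\inv$ by the identity. Then $|\ka \circ \ph \circ \ka\inv| \leq C_\ka |\ph|_U$.

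Let $n \geq m$ and let $s$, $\ps$, $\ep$ and $\ph$ be as in Proposition~\ref{prop:flexible}. The part of $q(M)$ inside the chart corresponds to a subset of $\R^n \x \{0\}$, so the embedding $q^\ps = \ka \circ \ph \circ \ka\inv \circ q$ depends only on $\ps$ and not on $\ph$. Letting $\ep \to 0$ we obtain
\begin{equation}
\label{eq:move}
\dO(q,q^\ps) = 0\,.
\end{equation}
We use this first with $n=m$ and then with $n=m+1$.

\begin{proposition}
\label{prop:reparam}
If $s' \leq \min(1,m/2)$, then $\dO(q,q \circ \ps) = 0$ for all $q \in \Emb(M,\R^d)$ and $\ps \in \Diff_0(M)$.
\end{proposition}

\begin{proof}
The distance is invariant under $\Diff(M)$, so $H = \{ \ps : \dO(q,q \circ \ps) = 0 \}$ is a subgroup of $\Diff(M)$. It suffices to show that $H$ contains a neighborhood of the identity. Cover $M$ by finitely many coordinate cubes $(-1,1)^m$ coming from adapted charts. By the fragmentation lemma \cite[Sect.~2.1]{Banyaga}, a diffeomorphism close to the identity is a product of diffeomorphisms close to the identity, each compactly supported in one cube. Let $\ps = (\ps^1,\dots,\ps^m)$ be such a factor. The maps
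\[
\Psi_i(\xi) = (\ps^1(\xi),\dots,\ps^i(\xi),\xi_{i+1},\dots,\xi_m)\,,\qquad 0 \leq i \leq m\,,
\]
are diffeomorphisms supported in the cube, and $\Psi_i \circ \Psi_{i-1}\inv$ changes only the $i$-th coordinate. The straight path from the identity to $\Psi_i \circ \Psi_{i-1}\inv$ is thus the flow of a vector field $a\,\p_i$. By \eqref{eq:move} with $n=m$ these maps belong to $H$, and so does their product $\ps$.
\end{proof}

\begin{proposition}
\label{prop:vanish}
If $k \geq 2$ and $s' \leq 1/2$, then $\dO$ vanishes on each connected component of $\Emb(M,\R^d)$.
\end{proposition}

\begin{proof}
By the triangle inequality it is enough to show that $\dO(q,\cdot)$ vanishes near each $q$. Let $\tau$ be a diffeomorphism from the total space of the normal bundle of $q$ onto a tubular neighborhood of $q(M)$, equal to $q$ on the zero section. Every embedding near $q$ has the form $\tau \circ v \circ \ps$, with a section $v$ of the normal bundle and $\ps \in \Diff_0(M)$. By Proposition~\ref{prop:reparam} we can ignore $\ps$.

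Every section is a finite sum of terms $fe_1$, where $e_1,\dots,e_k$ is a frame of the normal bundle over a coordinate cube $(-4,4)^m$ and $f \in C_c^\infty((-1,1)^m)$. It therefore suffices to show that $\tau \circ v$ and $\tau \circ (v + fe_1)$ have distance zero, for an arbitrary section $v$. Choose $L > 2\| f \|_\infty$. The chart
\[
\ka(y,z) = \tau\Big( v(y) + L \sum_{i=1}^k z_i e_i(y) \Big)\,,\qquad (y,z) \in (-4,4)^m \x (-4,4)^k\,,
\]
is adapted to $\tau \circ v$. Let $\chi \in C_c^\infty((-1,1))$ equal $1$ on $[-\frac12,\frac12]$. The time-one flow of $L\inv f(y)\chi(z_1)\,\p_{z_1}$ on $\R^{m+1}$ sends $(y,0)$ to $(y,f(y)/L)$, and so it turns $\tau \circ v$ into $\tau \circ (v+fe_1)$. For $n = m+1$ we have $2 \leq n < d$ and $s \leq (k+1)/2 = (d-n)/2+1$. Hence \eqref{eq:move} applies.
\end{proof}

\subsection{Proof of Theorem~A}
The conditions $s'=1/2$, $k=1$ are equivalent to $s=k=1$, so both statements about nondegeneracy are contained in Corollary~\ref{cor:positive}. The remaining case of (2) is Proposition~\ref{prop:reparam}.

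In the remaining cases of (1), either $k \geq 2$ and $s' \leq 1/2$, or $k=1$ and $s<1$. The first is Proposition~\ref{prop:vanish}. In the second we use the theorem of Jerrard and Maor \cite{JM1}, which states that $|\ph| = 0$ for all $\ph \in \mc G(\R^d)$ when $d \geq 2$ and $s<1$, together with Lemma~\ref{lem:lift}. Finally, paths in $B_e(M,\R^d)$ lift to $\Emb(M,\R^d)$ and the projection does not increase lengths. So the distance also vanishes on the components of $B_e(M,\R^d)$. \qed

\section{The metric completion}
\label{sec:completion}

We write $\mc E^{s'} = \mc E^{s'}(M,\R^d)$. Except in Example~\ref{ex:trace} we assume $s>d/2+1$. Then $s' > m/2+1$, and $\mc E^{s'}$ is an open subset of $H^{s'}(M,\R^d)$ in which $\Emb(M,\R^d)$ is dense.

The main point is that every Sobolev embedding $q$ lies in the $\mc D^s$-orbit of a smooth one. The difficulty is that the norm of $\Ex_{q_0}$ is not controlled as the smooth embedding $q_0$ approaches $q$. However, an extension of $q-q_0$ only has to be small in the Lipschitz seminorm, and for this there is a bound that does not depend on $q_0$.

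\begin{lemma}
\label{lem:lipschitz}
Let $N \subset \R^d$ be a smooth closed submanifold, $L>0$, and let $g \in C^\infty(N,\R^d)$ be $L$-Lipschitz for the Euclidean distance. Then $g$ has an extension $X \in C_c^\infty(\R^d,\R^d)$ with $\| DX \|_\infty \leq 9L$.
\end{lemma}

\begin{proof}
By Kirszbraun's theorem $g$ has an $L$-Lipschitz extension to $\R^d$. Composing it with the projection onto a large ball and multiplying by a slowly varying cut-off function, we obtain a compactly supported $2L$-Lipschitz extension. Let $X_\ep$ be its mollification at scale $\ep$. Let $\pi$ be the nearest point projection onto $N$, defined on a tubular neighborhood on which $|D\pi| \leq 2$. Fix a cut-off function $0 \leq \zeta \leq 1$, compactly supported in this neighborhood and equal to $1$ on $N$. Then
\[
X = X_\ep + \zeta \cdot (g - X_\ep) \circ \pi
\]
extends $g$, and $|DX| \leq 2L + 6L + \| D\zeta \|_\infty \sup_N |g - X_\ep|$. The last term tends to $0$ with $\ep$.
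\end{proof}

\begin{proposition}
\label{prop:orbit}
Every $q \in \mc E^{s'}$ can be written as $q = \ph \circ q_0$ with $\ph \in \mc D^s(\R^d)$ and $q_0 \in \Emb(M,\R^d)$.
\end{proposition}

\begin{proof}
Regard $M$ as a smooth submanifold of a Euclidean space and measure Lipschitz constants using the Euclidean distance. Then $\Lip f \leq C \| f \|_{H^{s'}}$. As $q$ is a $C^1$-embedding of a compact manifold, $|q(x)-q(y)| \geq 2c|x-y|$ for some $c>0$. Choose a smooth map $q_0$ with $\Lip(q-q_0) < c/20$. Then $|q_0(x)-q_0(y)| \geq c|x-y|$, so $q_0$ is an embedding.

With $q_0$ now fixed, split $q-q_0 = f_1+f_2$, where $f_1$ is smooth and $f_2$ is so small in $H^{s'}$ that
\[
\Lip f_1 < c/20 \qquad\text{and}\qquad \| D\Ex_{q_0}f_2 \|_\infty < 1/2\,.
\]
The map $f_1 \circ q_0\inv$ is $\frac1{20}$-Lipschitz on $q_0(M)$. By Lemma~\ref{lem:lipschitz} it has an extension $X \in C_c^\infty(\R^d,\R^d)$ with $\| DX \|_\infty \leq 9/20$. The map $\ph = \Id + X + \Ex_{q_0}f_2$ satisfies $\ph \circ q_0 = q$, $\ph - \Id \in H^s$ and $\| D(\ph - \Id) \|_\infty < 1$. Hence $\ph \in \mc D^s(\R^d)$.
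\end{proof}

\subsection{Traces along Sobolev embeddings}
\label{ss:section}
Let $q = \ph \circ q_0$ be as above. For $r$ in a small ball $\mc U \subset \mc E^{s'}$ around $q$ set
\[
\Phi(r) = \ph + \Ex_{q_0}(r-q) \in \mc D^s(\R^d)\,.
\]
The map $\Phi$ is continuous and affine, and $\Phi(r) \circ q_0 = r$. We have $\Tr_r f = \Tr_{q_0}(f \circ \Phi(r))$, and we define
\[
\Ex(r,g) = (\Ex_{q_0} g) \circ \Phi(r)\inv\,.
\]
By Lemmas~\ref{lem:Ds} and~\ref{lem:trace} both maps are jointly continuous, and $\Tr_r \Ex(r,g) = g$. This proves the positive assertions of Theorem~C(1). The following example completes the proof of that part.

\begin{example}
\label{ex:trace}
Let $d/2 < s \leq d/2+1$, that is $m/2 < s' \leq m/2+1$, and let $q \in \Emb(M,\R^d)$. Continuity of $\Tr$ at $(q,0)$ would bound the operator norm of $\Tr_r$ for all $r$ near $q$. We show that there is no such bound.

Choose coordinates $y$ around a point of $M$ and vectors $v_1,\dots,v_k \in \R^d$ such that $\ka(y,z) = q(y) + \sum_i z_iv_i$ is a diffeomorphism near $0$. Given $R>0$, Lemma~\ref{lem:cutoff} provides a function $\om$ equal to $Ry_1$ near $0$, whose support, supremum norm and $H^{s'}$-norm are as small as we like. Then $r = q + \om v_1$ is a smooth embedding arbitrarily close to $q$ in $H^{s'}$.

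Fix $F \in C_c^\infty(\R^d)$ with $F(0) = 1$, and let $F_h = F(\ka\inv(\cdot)/h)$. For small $h$ we have $F_h \circ r\,(y) = g_R(y/h)$, where $g_R(y) = F(y,Ry_1,0,\dots,0)$. Thus
\[
\| F_h \|_{H^s} \leq C h^{d/2-s}\,,\qquad
\| F_h \circ r \|_{H^{s'}} \geq c\, h^{m/2-s'} \| g_R \|_{\dot H^{s'}}\,,
\]
with constants independent of $R$ and $h$. The two exponents are equal, so the norm of $\Tr_r$ is at least $(c/C) \| g_R \|_{\dot H^{s'}}$. The functions $g_R$ are supported in a fixed ball, equal $1$ at the origin, and tend to $0$ almost everywhere as $R \to \infty$. So no subsequence converges uniformly. Since $H^{s'}$ embeds compactly into $C^0$ on bounded sets, $\| g_R \|_{\dot H^{s'}} \to \infty$.
\end{example}

\subsection{Proof of Theorem~C(2)}
For $r \in \mc E^{s'}$ and $u \in H^{s'}(M,\R^d)$ define
\[
\| u \|_r = \min \{ \| X \|_A \,:\, X \in H^s(\R^d,\R^d),\ X \circ r = u \}\,.
\]
For smooth $r$ and $u$ this is the norm of $G^{\mc O}_r$. Indeed, if $X \circ r = u$ and $X_j \to X$ with $X_j \in C_c^\infty$, then the fields $X_j + \Ex_r(u - X_j \circ r) \in C_c^\infty$ have trace $u$ and also converge to $X$.

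On the ball $\mc U$ of \ref{ss:section} the substitution $Y = X \circ \Phi(r)$ gives
\begin{equation}
\label{eq:local}
\| u \|_r = \min_{\Tr_{q_0} Y = u} \| Y \circ \Phi(r)\inv \|_A
= \min_{Z \in \ker \Tr_{q_0}} \| (\Ex_{q_0}u + Z) \circ \Phi(r)\inv \|_A\,.
\end{equation}
So $\| u \|_r$ is upper semicontinuous in $(r,u)$. After shrinking $\mc U$, composition with $\Phi(r)$ and with $\Phi(r)\inv$ is bounded on $H^s$ uniformly in $r \in \mc U$, by Lemma~\ref{lem:Ds}. Hence
\begin{equation}
\label{eq:equiv}
C\inv \| u \|_{H^{s'}} \leq \| u \|_r \leq C \| u \|_{H^{s'}}\qquad (r \in \mc U)\,.
\end{equation}

Let $\dist^{\mc E}$ be the geodesic distance on $\mc E^{s'}$ defined by these norms and $C^1$-paths. By \eqref{eq:equiv} it is bi-Lipschitz equivalent to the $H^{s'}$-distance on the ball concentric to $\mc U$ of half the radius, and it induces the $H^{s'}$-topology. A $C^1$-path with smooth endpoints is the limit in $C^1([0,1],H^{s'})$ of smooth paths in $\Emb(M,\R^d)$ with the same endpoints. By upper semicontinuity, \eqref{eq:equiv} and Fatou's lemma, the upper limit of their lengths is at most the length of the given path. Thus $\dist^{\mc E}$ restricts to $\dO$ on the dense subset $\Emb(M,\R^d)$.

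It remains to show that every Cauchy sequence $(q_j)$ in $\Emb(M,\R^d)$ converges in $\mc E^{s'}$. Passing to a subsequence we may assume $\dO(q_j,q_{j+1}) < 2^{-j}$. Let $t_j = 1-2^{1-j}$. By Lemma~\ref{lem:lift} there is a vector field on the time interval $[t_j,t_{j+1}]$, of cost less than $2^{-j}$, whose flow carries $q_j$ to $q_{j+1}$. Together these fields form an element $u \in L^1([0,1],H^s)$. By Lemmas~\ref{lem:Ds} and~\ref{lem:trace},
\[
q_j = \Fl_{t_j}(u) \circ q_1 \longrightarrow \Fl_1(u) \circ q_1 \quad\text{in } H^{s'}\,.
\]
The limit belongs to $\mc E^{s'}$, because $\Fl_1(u)$ is a $C^1$-diffeomorphism. \qed

\subsection{Proof of Theorem~C(3)}
Write $\| Y \circ \ph\inv \|_A^2 = \langle A_\ph Y, Y \rangle$. By assumption the isomorphism $A_\ph : H^s \to H^{-s}$ depends smoothly on $\ph \in \mc D^s(\R^d)$. By \eqref{eq:local} the Riesz isomorphism of $\| \cdot \|_r$ is
\[
\big( \Tr_{q_0} A_{\Phi(r)}\inv \Tr_{q_0}^\ast \big)\inv : H^{s'}(M,\R^d) \to H^{-s'}(M,\R^d)\,.
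\]
It is smooth in $r$, since $\Phi$ is affine. So $G^{\mc O}$ is a smooth, strong metric. For such metrics, metric completeness implies geodesic completeness \cite[VIII, Prop.~6.5]{Lang}.

For minimizers we use the direct method, as in \cite{BV}. Let $q_1,q_2 \in \mc E^{s'}$ have distance $L<\infty$, and choose $C^1$-paths joining them whose energies $\int_0^1 \| \p_t q \|_{q}^2 \ud t$ tend to $L^2$. The minimizer $X$ in the definition of $\| u \|_r$ is unique, and by \eqref{eq:local} it depends continuously on $(r,u)$. The paths therefore lift to vector fields $u_j \in C([0,1],H^s)$ with
\[
\Fl_1(u_j) \circ q_1 = q_2\,,\qquad \int_0^1 \| u_j(t) \|_A^2 \ud t \to L^2\,.
\]
A subsequence converges weakly in $L^2([0,1],H^s)$ to some $u$. Weak convergence of the vector fields implies pointwise convergence of their flows \cite[Sect.~8.2]{Younes}, so $\Fl_1(u) \circ q_1 = q_2$. By Lemma~\ref{lem:Ds} and part~(1), the curve $t \mapsto \Fl_t(u) \circ q_1$ is an $H^1$-path in $\mc E^{s'}$. Its energy is at most $\int_0^1 \| u(t) \|_A^2 \ud t \leq L^2$. Hence it is a minimizing geodesic. \qed

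\end{document}
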